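# Tight Bounds for Locally Rainbow Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** A path in a vertex-colored digraph is $r$-rainbow if no color recurs within $r$ steps. Fluschnik, Kellerhals, and Renken find such an $s$-$t$ path of length at most $\operatorname{dist}(s,t)+k$ in $r^{O(r+k)}n^{O(1)}$ time. We make the dependence on $k$ single-exponential, with deterministic algorithms running in $r^r2^{O(r)}4^{k+o(k)}m\log^4n$ and in $r^{O(r)}(2+\varepsilon)^kn^{O(1)}$ time. The latter also lowers the base for exact detours in uncolored digraphs from $4$ to $2+\varepsilon$. Reducing $r^r$ to $r^{(1-\varepsilon)r}$ would speed up 3-Sat parameterized by pathwidth, and a base below $2$ would speed up Directed $k$-Path. Attaining both optima at once would break the $2^N$ barrier for Set Cover on $N$ elements with sets of unbounded size.

## 1 Introduction

Color constraints on a path can express that a resource needs time to recover after use. Fluschnik, Kellerhals, and Renken [7] formalized this as follows. A walk $(v_0,\dots,v_q)$ is *$r$-rainbow* if $v_i$ and $v_j$ have different colors whenever $0<j-i\le r$.

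> **Locally Rainbow Path**
>
> **Input:** A digraph $G$ with $n$ vertices and $m$ arcs, a coloring $c\colon V(G)\to C$, vertices $s\ne t$, and $r,\ell\in\mathbb N_0$.
>
> **Question:** Does $G$ contain an $r$-rainbow $s$-$t$ path with at most $\ell$ arcs?

Locally Rainbow Walk asks for a walk instead. Let $k:=\ell-\operatorname{dist}(s,t)$ be the *detour length*. The main theorem of [7] solves the path problem in $r^{O(r+k)}\ell n^2m$ time. For walks, the bound there is $O((re)^{\omega r}\ell m)$, where $\omega\ge2$ is the exponent of matrix multiplication. The accompanying lower bound concerns only $r$. Moreover, it assumes the Exponential Time Hypothesis (ETH), which has since been refuted (see [8, 15]).

**Our contributions.** We replace the factor $r^{O(k)}$ by $2^{O(k)}$ and optimize the constant in each exponent.

**Theorem 1.** *Locally Rainbow Path can be solved deterministically*

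*(a) in $r^r2^{O(r)}\cdot4^{k+o(k)}\cdot m\log^4n$ time, and*

*(b) in $(2+\varepsilon)^k\cdot(r^rn)^{O(\log(1/\varepsilon))}$ time, for every fixed $\varepsilon\in(0,1/2]$.*

*The same holds if the path must have length exactly $\ell$.*

For walks, we reduce the dependence on $r$ to $(r+1)!\,r$ using randomization (Theorem 5). We also show that $(r+1)!$ is the exact worst-case size of the ordered representatives of [7] (Theorem 7).

The following lower bounds do not use the ETH. Polynomial factors are omitted.

| Time for Locally Rainbow Path | Consequence | Theorem |
|---|---|---|
| $2^{o(r\log r)}$ for $k=0$ | FPT = W[1] | 8 |
| $2^{o(k)}$ for $r=2$ | FPT = W[1] | 10 |
| $r^{(1-\varepsilon)r}$ for $k=0$ | the Primal Pathwidth SETH fails | 8 |
| $r^{O(r)}(2-\varepsilon)^k$ | Directed $K$-Path in $(2-\delta)^K$ time | 15 |
| $r^{r+o(r)}\,2.1^k$ | Set Cover in $(2-\delta)^N$ time | 16 |

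The bound one would hope for is $2^{(1+\varepsilon)(r\log r+k)}n^{O(1)}$ for every $\varepsilon>0$. Theorem 1 achieves it whenever $k/(r\log r)$ is sufficiently small or sufficiently large. By the last row, it cannot hold throughout the remaining range unless Set Cover has a faster algorithm. We do not determine the exact trade-off in that range.

Statements marked with ★ are proved in the appendix.

**Related work.** We know of no earlier improvement on [7]. Bezáková et al. [5] reduce finding a detour of length exactly $k$ to finding paths of length at most $2k+1$. On digraphs this gives base $4$, using the algorithm of Williams [17] or the deterministic one of Nederlof [14]. Akmal et al. [2] obtain base $1.853$ on undirected graphs and ask whether detours can be found as quickly as $k$-paths. Corollary 14 answers this for digraphs, up to an arbitrarily small loss in the base.

Our treatment of colors applies color-coding [3] to a sliding window. Automata for distinctness constraints were used for $k$-Path by Ben-Basat, Gabizon, and Zehavi [4]. Deriving running-time lower bounds from FPT ≠ W[1] follows [1, 8, 11].

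The Set Cover Conjecture, which concerns sets of bounded size, is false [6, 9]. For sets of unbounded size, and for Directed $K$-Path, base $2$ remains the best known [8]. These two barriers would fall under Strassen's asymptotic rank conjecture (see [1, 16]), so we state the corresponding results as reductions.

## 2 Preliminaries

We write $[a,b]:=\{a,\dots,b\}$ and $[b]:=[1,b]$. Logarithms are binary, and $|D|$ is the number of nodes and arcs of a digraph $D$.

**Graphs and colors.** Let $d(v):=\operatorname{dist}(v,t)$. We assume that every vertex reaches $t$ and that $C\subseteq[n]$. We also assume $r\ge1$: if $r=0$, color the vertices injectively and set $r=1$. A path *spells* its color sequence. Gadgets are put *in series* by adding all arcs from the last vertices of each gadget to the first vertices of the next.

**Tools.** We use two known results.

**Proposition 2** (Naor, Schulman, and Srinivasan [12])**.** *In $2^{O(p)}n\log n$ time one can construct $2^{O(p)}\log n$ maps $[n]\to[p]$ such that every set of at most $p$ elements is mapped injectively by one of them.*

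Nederlof [14] gives a deterministic data structure for families of subsets of a universe $U$. It supports unions, the operation $\mathcal F\mapsto\{A\cup\{u\}: A\in\mathcal F,\ u\notin A\}$, and testing for a member of size at most $K$. Each operation takes $2^{K+O(\sqrt K\log^2K)}\log|U|$ time, and preprocessing takes $|U|$ times as long. Applying it along a topological order yields the following. Call a path *injective* if the labels on it are pairwise distinct.

**Proposition 3** ([14])**.** *Let $D$ be an acyclic digraph with designated start nodes, in which some nodes carry a label from $[n]$. In $2^{K+O(\sqrt K\log^2K)}|D|\log n$ time one can find all nodes that are reachable from a start node by an injective path with at most $K$ labels.*

**Parameterized complexity.** The *Primal Pathwidth SETH* of Lampis [10] asserts that for no $\delta>0$ can 3-Sat be solved in $(2-\delta)^w|\varphi|^{O(1)}$ time, given a width-$w$ path decomposition of the primal graph of $\varphi$. To our knowledge it remains open. In the lower bounds based on FPT ≠ W[1], $o(p)$ means $p/\iota(p)$ for a computable, nondecreasing, unbounded function $\iota$.

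**Observation 4** (cf. [8, Lemma 3.1])**.** *Suppose that $q$-Clique on $N$ vertices reduces in polynomial time to a problem with parameter $p=O(q^2\log N)$. If that problem can be solved in $2^{o(p)}n^{O(1)}$ time, then FPT = W[1].*

Indeed, either $\iota(p)\ge q^2$ and $2^{p/\iota(p)}=N^{O(1)}$, or $p$ is bounded by a computable function of $q$.

## 3 Walks

This section determines the cost of the color constraint alone. Its results also cover paths with $k=0$.

### 3.1 Faster Algorithms

**Theorem 5.** *Locally Rainbow Walk can be solved deterministically in $r^r2^{O(r)}m\log^3n$ time, and with one-sided error in $O((r+1)!\,r\,\ell m)$ time.*

The deterministic algorithm stores hash values of the last $r$ colors and changes its hash function every $r$ steps.

**Lemma 6.** *There is a nondeterministic automaton with $r^r2^{O(r)}\log^2n$ states that has a run on a color sequence if and only if the sequence is $r$-rainbow. After $2^{O(r)}n\log n$ preprocessing time, the successors of a state under a color can be listed in $2^{O(r)}\log n$ time.*

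*Proof.* Let $\mathcal H$ be the family from Proposition 2 for $p=2r$. A state is a tuple $(f,f',\sigma,\sigma')$, where $f,f'\in\mathcal H$ and $\sigma,\sigma'$ are sequences over $[0,2r]$ with $|\sigma|\ge1$ and $|\sigma|+|\sigma'|=r$. There are $|\mathcal H|^2r(2r+1)^r$ states. The start states are those in which $\sigma$ consists of $r$ zeros.

A color $a$ can be read if $f(a)\notin\sigma$ and $f'(a)\notin\sigma'$. We then delete the first entry of $\sigma$ and append $f'(a)$ to $\sigma'$. If $\sigma$ has become empty, we move to $(f',f'',\sigma',())$ for an arbitrary $f''\in\mathcal H$.

Cut the input into blocks of length $r$. A run chooses one function per block. Each new color is compared with each of its at most $r$ immediate predecessors, under the function of the predecessor's block. Hence a run exists only on $r$-rainbow sequences. Conversely, for an $r$-rainbow sequence, choose for each block a function that is injective on the colors of this block and the next. Then all comparisons succeed. ∎

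A sequence $\sigma$ is *$r$-compatible* to a sequence $\rho$ if the $i$-th last entry of $\sigma$ differs from the $j$-th entry of $\rho$ whenever $i+j\le r+1$. An *ordered $r$-representative* of a family $\mathcal W$ is a subfamily that contains a sequence $r$-compatible to $\rho$ whenever $\mathcal W$ does. The size bound in [7] is $(re)^r$. A dimension argument gives the exact value.

**Theorem 7.** *Every family of sequences has an ordered $r$-representative of size at most $(r+1)!$. This is optimal for every $r$, even for $r$-rainbow sequences.*

*Proof.* Regard the colors as nonzero elements of a field. Let $\mathcal V$ be the space of polynomials in $x_1,\dots,x_r$ with degree at most $r+1-i$ in $x_i$. Its dimension is $(r+1)!$. Let $E_\sigma\in\mathcal V^*$ be the evaluation that sets $x_i$ to the $i$-th last entry of $\sigma$, or to $0$ if there is none. Then $\sigma$ is $r$-compatible to $(b_1,\dots,b_q)$ exactly if
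$$E_\sigma\Big(\prod_{j\le q,\ i+j\le r+1}(x_i-b_j)\Big)\ne0 .$$
Thus any subfamily whose evaluations form a basis of $\operatorname{span}\{E_\sigma:\sigma\in\mathcal W\}$ is a representative.

For optimality, let $\mathcal W$ consist of the $(r+1)!$ repetition-free sequences of length $r$ over $[r+1]$. Let $(a_0,\dots,a_r)$ be a permutation of $[r+1]$. A member that is $r$-compatible to $(a_0,\dots,a_{r-1})$ must end in $a_r$, have $a_{r-1}$ before that, and so on. So $(a_1,\dots,a_r)$ is the only such member, and no member can be omitted. ∎

*Proof of Theorem 5.* The first bound is breadth-first search in the product of $G$ and the automaton.

For the second, work in a field with more than $\max\{n,3\ell\}$ elements. For a color $a$, define a linear map $M_a$ on $\mathcal V^*$ by
$$(M_a\Lambda)(F):=\Lambda\Big(F(a,x_1,\dots,x_{r-1})\prod_{i=1}^r(x_i-a)\Big).$$
The argument of $\Lambda$ lies in $\mathcal V$. If functionals are stored by their values on monomials, then $M_a$ can be applied in $O((r+1)!\,r)$ operations, one linear factor at a time. Moreover, $M_aE_\sigma$ is a scalar multiple of $E_{\sigma\circ(a)}$. The scalar vanishes exactly if $a$ is among the last $r$ entries of $\sigma$.

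Set $\Lambda^0_s:=E_{(c(s))}$ and $\Lambda^0_v:=0$ for $v\neq s$. For $p\in[\ell]$, let
$$\Lambda_v^p:=M_{c(v)}\sum_{(u,v)\in A(G)}y_{u,v,p}\,\Lambda_u^{p-1}.$$
As a polynomial in the variables $y$, the value $\Lambda_t^p(1)$ has exactly one monomial for each $r$-rainbow $s$-$t$ walk of length $p$. Its degree is at most $\ell$. By the Schwartz–Zippel lemma, evaluating at a random point detects a solution with probability at least $2/3$. ∎

### 3.2 A Matching Lower Bound

**Theorem 8.** *The following holds for both problems, even on acyclic digraphs with $k=0$. An algorithm running in $2^{o(r\log r)}n^{O(1)}$ time implies FPT = W[1]. An algorithm running in $r^{(1-\varepsilon)r}n^{O(1)}$ time for some $\varepsilon>0$ refutes the Primal Pathwidth SETH.*

The reduction in [7] exploits that an $r$-rainbow walk on $r+1$ colors repeats one permutation. We divide this permutation into registers that can be read and overwritten.

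A *program* has $g\ge2$ registers with values in $[\Delta]$ and a sequence of instructions. An instruction names at most $\alpha$ registers and lists the permitted pairs of old and new values for them. A *run* executes the instructions in order. In each it chooses a permitted pair and leaves the other registers unchanged.

**Construction 1.** Let $b!\ge\Delta$ and $r:=gb-1$. Each register has two palettes of $b$ colors, and all palettes are disjoint. A register starts with its first palette and changes palette at every instruction that names it. Its values are encoded injectively as orderings of the current palette. The encoding may be chosen anew at each change.

A *sweep* consists of $g$ stretches in series, one per register. A *fixed* stretch is a path spelling a given ordering. A *free* stretch consists of $b$ layers in series, each with one vertex of every color of the current palette.

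For each instruction and each permitted pair, create a branch of two sweeps in series. The named registers have fixed stretches, which spell the old values in the first sweep and the new values in the second. All other stretches are free. Put the branches of one instruction in parallel, and the instructions in series. This uses $O(\Delta^{2\alpha}r^2)$ vertices per instruction. ◇

**Lemma 9.** *Consider a path that starts with $r+1$ vertices spelling $x\in[\Delta]^g$ and then traverses Construction 1. It is $r$-rainbow if and only if its sweeps spell the values before and after each instruction in a run starting from $x$.*

*Proof.* On an $r$-rainbow path, each stretch spells an ordering of its palette. Suppose a register has the same palette in two consecutive sweeps, and some color has positions $a$ and $a'$ in the two stretches. These occurrences are $r+1+a'-a$ steps apart, so $a'\ge a$. As this holds for every color of the palette, the two orderings agree. Hence values change only as the instructions permit. Conversely, if the sweeps spell a run, then equal colors are at least $r+1$ steps apart. ∎

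*Proof of Theorem 8.* Choose $b$ minimal, so that $b\log b=(1+o(1))\log\Delta$. Put $s$, a path spelling $(1,\dots,1)$, Construction 1, and $t$ in series, where $s$ and $t$ have new colors. The graph is layered, so we can take $k=0$. By Lemma 9, there is a solution if and only if the program has a run.

For $q$-Clique on $N$ vertices, take $g=q$ and $\Delta=N$. The program writes an arbitrary vertex into each register and tests all pairs for adjacency. Here $\alpha=2$ and $r\log r=O(q^2\log N)$, so Observation 4 applies.

Now let $\varphi$ be a 3-CNF formula with a path decomposition of width $w$. Greedily assign the variables to $w+1$ bits so that variables in a common bag get different bits. Distribute the bits evenly over a constant number $g$ of registers. The program follows the decomposition. It guesses the bit of a variable when that variable first appears, and it tests each clause at a bag containing its variables. Here $\alpha=3$, $n\le2^{6w/g}|\varphi|^{O(1)}$, and $r\log r\le(1+o(1))w$. The assumed algorithm therefore decides $\varphi$ in $2^{(1-\varepsilon+O(1/g)+o(1))w}|\varphi|^{O(1)}$ time. Choosing $g$ large proves the claim. ∎

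## 4 Paths

We now turn to the cost of forbidding repeated vertices.

### 4.1 Hardness for Constant Locality

**Theorem 10.** *Unless FPT = W[1], Locally Rainbow Path with $r=2$ cannot be solved in $2^{o(k)}n^{O(1)}$ time.*

We combine the prefix test of Koana and Kumabe [8] (see also [1]) with the opposite color orders from the NP-hardness proof in [7].

*Proof.* Let $(H,q)$ be an instance of Clique with $q\ge2$ and $V(H)=\{0,1\}^L$. Let $x_{\le a}$ be the length-$a$ prefix of $x$, and let $\bar x_{\le a}$ be this prefix with its last bit flipped. Then $x\ne x'$ if and only if $\bar x_{\le a}=x'_{\le a}$ for some $a$. Create a vertex $z^{ij}(w)$ for all distinct $i,j\in[q]$ and all nonempty words $w$ of length at most $L$.

Each gadget is a union of paths from its own entry to its own exit.

- The *vertex gadget* for $i$ has, for each $x\in V(H)$, the path through all $z^{ij}(\bar x_{\le a})$ in lexicographic order of $(a,j)$.
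- The *edge gadget* for $i<j$ has, for each adjacent pair $(x,y)$, the path through $z^{ij}(x_{\le1}),\dots,z^{ij}(x),z^{ji}(y),\dots,z^{ji}(y_{\le1})$.

As the gadgets consist of prefix trees, they contain no other entry-exit paths.

Give all these vertices color $2$. Subdivide each arc twice, using the colors $1,3$ in vertex gadgets and $3,1$ in edge gadgets. Chain all vertex gadgets by identifying exits with entries, and do the same for the edge gadgets. Join the end of the first chain to the start of the second by an arc, and recolor its ends with $4$ and $5$. Let $s$ and $t$ be the two remaining ends.

Changing gadgets at a vertex $z^{ij}(w)$ would spell $3,2,3$ or $1,2,1$. Thus the $2$-rainbow $s$-$t$ walks are those that choose one entry-exit path per gadget. They all have the same length $\ell=O(q^2L)$. Such a walk is a path exactly if each edge gadget agrees with its two vertex gadgets, that is, if it describes a clique. Since $k\le\ell$, Observation 4 applies. ∎

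### 4.2 Single-Exponential Dependence on the Detour Length

We prove Theorem 1. By trying all $k+1$ lengths, it suffices to look for a path of length exactly $\ell<n$. Let $h:=d(s)$.

Define an acyclic digraph $D$ with nodes $(v,z,p)$, where $v\in V(G)$, $z$ is a state of the automaton from Lemma 6, and the *position* $p\in[0,\ell]$ satisfies $h\le p+d(v)\le\ell$. There is an arc from $(u,z,p)$ to $(v,z',p+1)$ if $(u,v)\in A(G)$ and $z'$ is a successor of $z$ under $c(v)$. Then
$$|D|\le(k+1)\,r^r2^{O(r)}m\log^3n .$$

The *sources* are the nodes $(s,z,0)$ where $z$ is a successor of a start state under $c(s)$. A *route* is a path from a source to a node $(t,z,\ell)$. The node $(v,z,p)$ has label $v$ and *level* $\min\{d(v),h\}$. Routes project onto exactly the $r$-rainbow $s$-$t$ walks of length $\ell$, so we seek an injective route.

**Observation 11.** *Nodes on different levels have different labels, and an arc descends by at most one level. Hence a route has $1+e_j$ nodes on level $j\in[0,h]$, where $e_j\ge0$ and $\sum_je_j=k$.*

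The first algorithm cuts the route at levels that are visited once, as in [5, 7].

**Algorithm 1.** Let $Z_h$ be the set of sources. For $j=h-1,\dots,0$, compute a set $Z_j$ of nodes on level $j$ as follows. For each $i\in[j+1,\min\{j+k+1,h\}]$, add the nodes reachable from $Z_i$ by an injective path with at most $2k+2$ nodes. The inner nodes of this path must have levels in $[j+1,i-1]$ if $i<h$, and in $[j+1,h]$ if $i=h$. Accept if $Z_0\ne\emptyset$ contains a node of position $\ell$.

*Proof of Theorem 1(a).* By induction, every node of $Z_j$ ends an injective path from a source that uses only levels at least $j$. Indeed, a piece with $i=h$ starts at a source, and a piece with $i<h$ adds only nodes below level $i$. So the algorithm accepts only if there is an injective route.

Conversely, take an injective route. If $j<h$ and $e_j=0$, then by Observation 11 all nodes before its node on level $j$ are higher, and all later nodes are lower. Cut the route at these nodes. They include the last node, since only $t$ has level $0$. Consider a piece from level $i$ to level $j$. Each level $x$ strictly in between has $e_x\ge1$, so $i-j\le k+1$. The piece therefore has at most $i-j+1+k\le2k+2$ nodes, and the algorithm finds the pieces one after another.

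Each pair $(i,j)$ needs one application of Proposition 3 with $K=2k+2$. Each node and arc of $D$ takes part in $O((k+1)^2)$ applications. The running time follows. ∎

The base $4$ arises when about $k$ levels are visited twice each. But a rarely visited level is also rarely crossed, so we can afford to guess all crossings. The second algorithm balances the cost of such guesses against the cost of testing injectivity.

An arc *crosses* $j\in[0,h+1]$ if exactly one of its ends has level at least $j$. Let $X_j(P)$ be the set of arcs of a route $P$ that cross $j$. Then $X_0(P)=X_{h+1}(P)=\emptyset$. For $j\in[h]$, downward and upward crossings alternate, beginning and ending with a downward one. Every downward crossing starts on level $j$. Hence
$$|X_j(P)|\le2e_j+1.\tag{1}$$
Set
$$Q:=\lceil\log(n|D|)\rceil,\qquad a:=\lceil\log(2+k/Q)\rceil,\qquad T:=k+(8a+6)Q .$$

**Algorithm 2.** Consider the pairs $(i,X)$ where $i\in[0,h+1]$ and $X$ is a set of at most $T/Q$ arcs crossing $i$. For $i>j$, *link* $(i,X)$ to $(j,Y)$ if some route $P$ satisfies the following.

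1. $X_i(P)=X$ and $X_j(P)=Y$.
2. The nodes of $P$ with levels in $[j,i-1]$ have distinct labels, and there are at most $T-Q(|X|+|Y|)$ of them.

Accept if a sequence of links leads from $(h+1,\emptyset)$ to $(0,\emptyset)$.

**Lemma 12.** *If Algorithm 2 accepts, then there is an injective route.*

*Proof.* We show that for each pair $(j,Y)$ reached by at least one link, some route $P$ has $X_j(P)=Y$ and distinct labels on the levels at least $j$. For the first link this holds by definition.

Let $P$ be such a route for $(i,X)$ with $i\le h$, and let $P'$ witness a link from $(i,X)$ to $(j,Y)$. Both routes start on level $h$. They cross $i$ by the same arcs, and thus at the same positions. So at every position they are on the same side of $i$. Take the node of $P$ where the level is at least $i$, and the node of $P'$ elsewhere. The result is a route with distinct labels on the levels at least $j$. Its arcs with an end below level $i$ are exactly those of $P'$, so it crosses $j$ by $Y$. ∎

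**Lemma 13.** *If there is an injective route $P$, then Algorithm 2 accepts.*

*Proof.* Put $e_j:=0$ for $j\notin[0,h]$, and let $w:=4Q$. Call an integer $j$ *good* if $e_x\ge e_j/2$ whenever $|x-j|\le w$. Both $0$ and $h+1$ are good, because $e_0=e_{h+1}=0$. It suffices to show that $(i,X_i(P))$ is linked to $(j,X_j(P))$ for consecutive good integers $i>j$ in $[0,h+1]$.

We first bound $i-j$. We claim that $e_x\ge2^b$ if $x$ has distance more than $bw$ from every good integer. Such an $x$ is not good, so some $y$ with $|y-x|\le w$ has $e_y<e_x/2$. This gives $e_x\ge1$ for $b=0$, and it gives the induction step for $b>0$. If $i-j>(2a+1)w$, then at least $w$ integers $x$ satisfy $e_x\ge2^a$. This is impossible, as $w2^a>k$. Hence $i-j\le(8a+4)Q$.

As $i$ and $j$ are good,
$$\sum_{x=i}^{i+w-1}e_x\ge2Qe_i\qquad\text{and}\qquad\sum_{x=j-w}^{j-1}e_x\ge2Qe_j .$$
Both ranges are disjoint from $[j,i-1]$. By (1), the number of nodes of $P$ with levels in $[j,i-1]$ is therefore at most
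$$(i-j)+k-2Qe_i-2Qe_j\le T-Q\big(|X_i(P)|+|X_j(P)|\big).$$
So $P$ witnesses the link. ∎

*Proof of Theorem 1(b).* Correctness follows from Lemmas 12 and 13.

To test a link, delete all arcs that cross $i$ and are not in $X$. For each arc of $X$, also delete all other arcs that start at the same position. Do the same for $j$ and $Y$. The remaining routes are those satisfying Condition 1. Erase the labels outside the levels $[j,i-1]$ and apply Proposition 3 with $K=T-Q(|X|+|Y|)$.

Only pairs with $K\ge1$ need testing. For given $i$, $j$, $|X|$, and $|Y|$, there are at most $2^{Q(|X|+|Y|)}=2^{T-K}$ tests. The total time is thus $2^{T+o(T)+O(Q)}$. Since $\log(2+x)\le\varepsilon x/32+O(\log(1/\varepsilon))$, we have
$$T\le(1+\varepsilon/4)k+O(Q\log(1/\varepsilon)).$$
The claim follows from $Q=O(r\log r+\log n)$ and $2^{1+\varepsilon/2}\le2+\varepsilon$. ∎

The case $r=0$ is of independent interest.

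**Corollary 14.** *For every fixed $\varepsilon\in(0,1/2]$, one can decide deterministically in $(2+\varepsilon)^kn^{O(\log(1/\varepsilon))}$ time whether a digraph has an $s$-$t$ path of length exactly $\operatorname{dist}(s,t)+k$.*

### 4.3 Lower Bounds for the Base

Directed $K$-Path asks whether a digraph has a path on $K$ vertices. It reduces directly to the exact-length version of our problem. With only an upper bound on the length, the colors have to force the path to be long, and we can afford only $o(K)$ extra steps for this.

**Theorem 15 (★).** *If Locally Rainbow Path can be solved in $r^{O(r)}\beta^kn^{O(1)}$ time for some $\beta\ge1$, then Directed $K$-Path has a randomized $(\beta+\varepsilon)^Kn^{O(1)}$-time algorithm for every $\varepsilon>0$.*

It remains to ask whether a single algorithm can have both the factor $r^r$ and the base $2$.

**Theorem 16 (★).** *There is a $\delta>0$ with the following property. If Locally Rainbow Path can be solved in $r^{(1+\delta)r}\,2.1^k\,n^{O(1)}$ time, then Set Cover with $N$ elements and $M$ sets has a randomized $(2-\delta)^N(N+M)^{O(1)}$-time algorithm.*

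In the reduction, the path passes twice through the same region. The first pass records a message by its choice of vertices, and the second pass must avoid these vertices. This transmits more than $\log2.1$ bits per unit of detour. Between the passes, the $r\log r$ bits held by the colors are free for other use.

## 5 Conclusion

Locally Rainbow Path can be solved in $2^{O(r\log r+k)}n^{O(1)}$ time, and both terms in the exponent are necessary unless FPT = W[1]. Either term can be given a leading constant arbitrarily close to $1$. Under the stated assumptions, these constants are optimal and cannot be attained together.

Two questions remain open. First, what is the best base for $k$ when the dependence on $r$ is $r^{r+o(r)}$? We have an upper bound of $4$ and a conditional lower bound of $2.1$. Second, can the $\varepsilon$ in Corollary 14 be removed?

## A Additional Material for Section 4

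### A.1 Proof of Theorem 15

We first reduce from a packing problem on a grid with $B$ rows and $R$ columns. We are given families $\mathcal F_1,\dots,\mathcal F_q$ of sets of cells, with no set in two families. Every set has exactly $T$ cells in each column. The task is to choose pairwise disjoint sets $S_i\in\mathcal F_i$.

**Construction 2.** Let $X_1,\dots,X_\Theta$ be the $T$-element sets of rows. There is one color per column and one per $\theta\in[\Theta]$, and $r:=R+\Theta-1$.

Each cell is a vertex with the color of its column. For each $(\tau,\theta)\in[T]\times[\Theta]$, create a *switch* of $q$ vertices of color $\theta$. The *row* of this switch is the $\tau$-th smallest element of $X_\theta$. Order the switches lexicographically. Add all arcs

- between two cells of the same row,
- from a switch to the cells of its row, and
- from a switch, and from the cells of its row, to the next switch.

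For a set $S$, let $\pi_S$ be the following ordering of the $r+1$ colors. For $\theta=1,\dots,\Theta$, list $\theta$ and then the columns in which $S$ occupies the rows $X_\theta$. Note that $\pi_S$ determines $S$. Create an *entry path* and an *exit path* for $S$, both spelling $\pi_S$. Every entry path leads to the first switch. The first vertices of all exit paths act as the switch following the last one.

Finally, add connector paths $I_0,\dots,I_q$, each on $r$ vertices with new colors. For $S\in\mathcal F_i$, the connector $I_{i-1}$ leads to the entry path of $S$, and the exit path of $S$ leads to $I_i$. Let $s$ be the start of $I_0$ and $t$ the end of $I_q$. Set $\ell:=q(T+2)(r+1)+(q+1)r$. ◇

After the entry path of $S$, an $r$-rainbow walk must repeat $\pi_S$ until it reaches a connector. From switch $(\tau,\theta)$, it thus visits the columns listed after $\theta$, all in the row of that switch. It then enters the next switch, because distinct switches of color $\theta$ have distinct rows. Altogether it visits exactly the cells of $S$ and leaves by the exit path of $S$.

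Hence a solution path yields disjoint sets $S_1,\dots,S_q$. Conversely, disjoint sets yield a solution path, where $S_i$ uses the $i$-th vertex of each switch.

*Proof of Theorem 15.* Let $(H,K)$ be an instance of Directed $K$-Path. Fix large integers $\mu$ and $q$, assume that $K$ is large, and put
$$T:=\left\lfloor\frac{\log K}{2\log(e\mu q)}\right\rfloor,\qquad B:=\mu qT .$$
Then $\Theta=\binom BT\le(e\mu q)^T\le\sqrt K$. We may assume that $R_0:=K/(qT)$ is an integer. Otherwise, add a path on fewer than $qT$ new vertices, add arcs from all old vertices to its start, and increase $K$ accordingly.

Map each vertex of $H$ independently to a uniformly random cell of a grid with $B$ rows and $R_0$ columns. Cut a hypothetical solution into $q$ subpaths with $TR_0$ vertices each. The probability that every subpath has exactly $T$ vertices in every column is
$$\left(\frac{(TR_0)!}{T!^{R_0}R_0^{TR_0}}\right)^q\ge(e\sqrt T)^{-K/T}=2^{-o(K)}.$$
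Given this event, all $K$ vertices get different cells with probability at least $(1-1/\mu)^K$.

Try all choices for the first vertices $u_1,\dots,u_q$ of the subpaths. Let $\mathcal F_i$ contain each set with $T$ cells per column that is the bijective image of a path starting at $u_i$. For $i<q$, this path must end at an in-neighbor of $u_{i+1}$. There are $\Theta^{R_0}\le(e\mu q)^{K/q}$ candidate sets. Each can be tested in $2^{K/q}|H|^{O(1)}$ time by dynamic programming over its subsets. Any disjoint choice of sets gives a path on $K$ vertices, and in the event above a disjoint choice exists.

To separate the families, add a column in which the sets of $\mathcal F_i$ occupy the rows $[(i-1)T+1,iT]$. Now apply Construction 2. We obtain $r=(1+o(1))K/(qT)$, and hence $k\le\ell=(1+o(1))K$. Both $r\log r$ and $\log n$ are $O(K\log(\mu q)/q)$. Including the repetitions needed for constant success probability, the total time is
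$$\Big(\beta\cdot(1-1/\mu)^{-1}\cdot2^{O(\log(\mu q)/q)+o(1)}\Big)^K|H|^{O(q)}.$$
Choosing first $\mu$ and then $q$ large enough proves the theorem. ∎

### A.2 Proof of Theorem 16

We first build a constant-size block on which two passes must agree. We then chain such blocks to compare the input and output of a program. Finally, we give a program for Set Cover.

**The block.** A *word* is a partition of $[L]$ into consecutive intervals, the last of length one. An interval of length at least two is *long* and may be *flagged*. Pass $1$ owns the odd-numbered intervals, and pass $2$ owns the even-numbered ones.

There are *shared* vertices $v_j,u_j$ for $j\in[L]$, and each pass has an entry gate and an exit gate. For a word $w$ and a pass $\pi$, the path $P_w^\pi$ joins the gates of $\pi$ and treats the intervals $[i,j]$ in order.

- If $\pi$ owns the interval, it visits $v_i,\dots,v_j$. If the interval is flagged, it then visits a private vertex of index $j$, followed by $u_j$.
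- Otherwise, it visits private vertices of indices $i,\dots,j$. If the interval is long and not flagged, the last of them is replaced by $u_j$.

Private vertices belong to one path only. All arcs between shared vertices have the form $(v_j,v_{j+1})$ or $(u_j,v_{j+1})$.

**Lemma 17.** *There are constants $L,f,\mu$ and a set $\mathcal C$ of words such that the following holds with $\lambda:=L+2+2f$.*

1. *In every word of $\mathcal C$, each pass owns $L/2$ indices and $f$ flagged intervals. Its path has $\lambda$ vertices, of which $\mu$ are private.*
2. *$|\mathcal C|\ge2.105^{\,2\lambda-L-2}$.*
3. *Let $w^1,w^2\in\mathcal C$. In the union of the paths of all words in $\mathcal C$, let $R^\pi$ be a path between the gates of $\pi$ whose private vertices all belong to $P^\pi_{w^\pi}$. Then $R^1$ and $R^2$ are disjoint if and only if $w^1=w^2$ and $R^\pi=P^\pi_{w^\pi}$ for both $\pi$.*

*Proof.* Let an interval cost its length, plus two if it is flagged. Intervals have the generating function $(z+z^4)/(1-z)$. So the number $a_\kappa$ of interval sequences of total cost $\kappa$ satisfies $a_\kappa=2a_{\kappa-1}+a_{\kappa-4}$ for $\kappa\ge4$. As $2.106^4<2\cdot2.106^3+1$, we get $a_\kappa=\Omega(2.106^\kappa)$.

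Append one or two intervals of length one to each sequence, so that the number of intervals is odd. Classify the sequences by the number of appended intervals and, for each pass, by the numbers of indices, long intervals, and flags that it owns. There are $\kappa^{O(1)}$ classes. Let $\mathcal C$ consist of all concatenations of two sequences from a largest class. The passes swap roles in the second half, which gives (1). Also, $2\lambda-L-2=L+4f+2\le2\kappa+6$, while $|\mathcal C|\ge2.106^{2\kappa}/\kappa^{O(1)}$. This gives (2) for a large constant $\kappa$.

For (3), the paths $P_w^1$ and $P_w^2$ are disjoint by construction. Conversely, let $R^1$ and $R^2$ be disjoint. Each $R^\pi$ visits every index. At an index $j$ that $\pi$ owns in $w^\pi$, it can arrive only at $v_j$. Since each pass owns $L/2$ indices, the two words have the same intervals, and $R^\pi$ visits no further $v_j$.

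A vertex $u_j$ can be entered only from a private vertex. So $R^\pi$ uses only vertices of $P^\pi_{w^\pi}$. These vertices induce no additional arcs, and hence $R^\pi=P^\pi_{w^\pi}$. Finally, suppose an interval $[i,j]$ is flagged in the word of its owner. Then it is flagged in the other word as well, since otherwise both paths visit $u_j$. The numbers of flags agree, so $w^1=w^2$. ∎

**Comparing input and output.** In the next lemma, $g$, $\alpha$, and the number of instructions are constants, and $\Delta$ tends to infinity.

**Lemma 18.** *Given a program and $2\le\Delta_0\le\Delta^{1/(3\lambda)}$, one can construct in $\Delta^{O(\alpha)}$ time an instance of Locally Rainbow Path with*
$$r^r\le\Delta^{g+o(1)}\qquad\text{and}\qquad2.105^k\le\Delta_0^g\,\Delta^{o(1)}.$$
*It is a yes-instance if and only if the program has a run from some $x\in[\Delta_0]^g$ to $x$.*

*Proof.* Add trivial instructions so that each register is named a positive even number of times. It then ends with its first palette. Let $J$ be the least multiple of four with $(\lambda J)!\ge\Delta$. We use Construction 1 with $b:=\lambda J$, which gives the bound on $r^r$.

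*Encodings.* Divide the first palette of each register into $J$ ordered groups of $\lambda$ colors, called *tokens*. Split the tokens into four equally large classes, indexed by $\mathbb Z_4$. Let
$$T:=\left\lceil\frac{\log\Delta_0}{J\log|\mathcal C|}\right\rceil+1,\qquad\Gamma:=|\mathcal C|^T .$$
Then $\log\Gamma\le\frac13\log J+O(1)$, so $\Gamma\le\sqrt J$. Give each token a *message* in $\mathcal C^T$. Distribute the messages as evenly as possible within a class, and identically in all classes.

A *$\pi$-arrangement* is an ordering of the tokens of a register in which the $j$-th token has class $j+2\pi$. The same message sequences arise from $1$-arrangements and from $2$-arrangements. A balanced multinomial coefficient is the largest one, so the number of these sequences is at least
$$\Gamma^J(J+1)^{-4\Gamma}\ge|\mathcal C|^{(T-1)J}\ge\Delta_0 .$$
Assign distinct message sequences to the values in $[\Delta_0]$. Encode each such value initially by a $1$-arrangement, and finally by a $2$-arrangement, with its message sequence. Extend both encodings injectively to $[\Delta]$. A *$\pi$-selector* is a sweep in which each stretch consists of $\Delta_0$ parallel paths, spelling these $\pi$-arrangements.

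*The graph.* Create a block for each $(\tau,i,j)\in[T]\times[g]\times[J]$. Its shared vertices have new colors. Its gates use two more new colors: the entry of each pass has the same color as the exit of the other. For each pass $\pi$ and each token of register $i$ of class $j+2\pi$, the block contains a copy of $P^\pi_w$, where $w$ is the $\tau$-th word of the token's message. The private vertices of this copy have the first $\mu$ colors of the token.

*Period* $\tau$ of pass $\pi$ consists of a padding path on $\lambda$ newly colored vertices, followed by the blocks $(\tau,i,j)$ in lexicographic order, joined through the gates of $\pi$. Each pass consists of its $T$ periods. Put the following in series, where $s$ and $t$ have new colors:

> $s$, a 1-selector, pass 1, a padding path, a 1-selector, Construction 1, a 2-selector, pass 2, $t$.

Let $\ell$ be the length of a traversal of this series that spends $\lambda$ vertices on every visit to a block. In such a traversal, a period has $r+1+\lambda$ vertices.

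*Correctness.* Given a run from $x$ to $x$, select $x$ in all selectors. In block $(\tau,i,j)$, let each pass follow the $j$-th token of its arrangement for register $i$. By Lemma 17, this is a path. Occurrences of a color in consecutive periods, or in a period and an adjacent selector, are at least $(r+1+\lambda)-(\lambda-1)>r$ steps apart. Together with Lemma 9, this shows that the path is $r$-rainbow.

Conversely, take an $r$-rainbow $s$-$t$ path. A visit to a block has at most $3L+2\le r$ vertices. The colors of the gates therefore prevent a change of pass, and the path follows the whole series. Let $x$ and $y$ be the values selected before passes 1 and 2. We regard these selectors as period $0$.

We show by induction over the blocks $(\tau,i,j)$ that both passes follow the copy of their $j$-th token, and that the two words agree. Suppose a pass uses a private vertex of another token, and consider the first such vertex. It is preceded in the block by at most $1+L+2f=\lambda-1$ vertices. Its token has some place $j'\ne j$ in the arrangement of this pass, and $j'\equiv j\pmod2$ by the choice of classes.

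- If $j'<j$, then its color occurred in the current period, fewer than $\lambda J\le r$ steps earlier.
- If $j'\ge j+2$, then its color occurred in the previous period, at most $(r+1+\lambda)-2\lambda+(\lambda-1)=r$ steps earlier.

Both cases are impossible, so Lemma 17(3) completes the induction step.

All messages thus agree, and $x=y$. The same two cases show that the second 1-selector, regarded as period $T+1$, spells $x$. By Lemma 9 and its proof, the path then describes a run from $x$ whose final values are repeated by the 2-selector. This is a run from $x$ to $x$.

*Detour length.* Every $s$-$t$ path, rainbow or not, uses at least $L+2$ vertices of every block. Hence
$$k\le TgJ(2\lambda-L-2)+O(r)\le\frac{TgJ\log|\mathcal C|}{\log2.105}+O(r)\le\frac{g\log\Delta_0}{\log2.105}+O(r).$$
Since $r=o(\log\Delta)$, the lemma follows. ∎

**A program for Set Cover.** Dynamic programming over subsets needs almost $N$ bits only while about half of the universe is covered, a fact also exploited in [13]. During that phase, we keep part of the state outside the registers. Below, $\mathrm H$ is the binary entropy function.

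*Proof of Theorem 16.* Let $\rho:=\log2.1/\log2.105<1$. Fix a rational $\theta\in(0,1/6)$ with $\mathrm H(3\theta)+3\theta\le(1-\rho)/2$. Then fix a rational $\eta\in(0,1/(9\lambda)]$ with $2\eta\le1-\mathrm H(1/2-\theta/2)$. Set $\delta:=\eta(1-\rho)/8$. Let $q$ be a large constant such that $q/2$, $\theta q$, and $\eta q$ are integers, and put $\xi:=\mathrm H(1/q)\ge1/q$. By adding dummy elements to all sets, we may assume that $q^2$ divides $N$.

*Reduction to partitioning.* Take a cover within the budget. Assign each element to a set containing it, list the elements set by set, and cut the list into equal parts $S_1,\dots,S_q$. At most $q-1$ sets are split. Guess these sets, and guess for each $i$ the number of further sets used for $S_i$, respecting the budget. There are $(N+M)^{O(q)}$ guesses.

Let $\mathcal F_i$ contain the sets of size $N/q$ that can be covered in the way guessed for $S_i$. These families can be computed in $2^{O(\xi N)}M^{O(1)}$ time. It remains to decide whether the universe $U$ has a partition into sets $S_i\in\mathcal F_i$.

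Split $U$ at random into $q$ equally large *chunks*, and let $E$ be the union of the first $\eta q$ chunks. With probability $1-o(1)$, every part of a fixed solution meets every chunk in $(1+o(1))N/q^2$ elements. Call the first $(1/2-\theta)q$ indices *early*, the next $2\theta q$ *middle*, and the others *late*. Guess the set $E_0$ of elements of $E$ that lie in middle parts. We may assume $|E_0|\le3\theta\eta N$, so there are at most $2^{\mathrm H(3\theta)\eta N}$ guesses.

*The program.* Its input and output is a set $A\subseteq E$. It also stores a set $Y\subseteq U\setminus E$, initially empty. For $i=1,\dots,q$, it guesses $S_i\in\mathcal F_i$ into a buffer and does the following, one chunk at a time.

- It checks that $S_i\cap Y=\emptyset$ and adds $S_i\setminus E$ to $Y$.
- It checks that $S_i\cap E\subseteq A$ and removes $S_i\cap E$ from $A$.

After the early indices, it checks that $A=\emptyset$ and sets $A:=E_0$. After the middle indices, it checks that $A=\emptyset$ and sets $A:=E\setminus E_0$. At the end, it checks that $Y=U\setminus E$ and erases everything but $A$.

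The early parts thus partition the input within $E$, and the middle parts partition $E_0$. The output is what the late parts leave of $E\setminus E_0$. So a run whose output equals its input yields a partition of $U$. Conversely, the fixed solution yields such a run for the correct $E_0$.

*Memory.* During early indices, we permit only sets $Y$ of density at most $1/2-\theta/2$ in each chunk outside $E$. During late indices, we require density at least $1/2+\theta/2$. The fixed solution obeys these restrictions. Storing each chunk by its rank among the permitted subsets, $Y$ and $A$ together take at most
$$\big(\mathrm H(1/2-\theta/2)+\eta\big)N+O(1)\le(1-\eta)N+O(1)$$
bits. During middle indices, we store $Y$ and $A\subseteq E_0$ uncompressed, in at most $(1-\eta+3\theta\eta)N$ bits. The set $Y$ is recoded chunk by chunk at the two moments when $A$ is empty. The buffer takes at most $\xi N+1$ bits.

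Use registers of $\log\Delta=N/q^2$ bits, and give the buffer and each chunk whole registers. A constant number $g$ of registers with
$$N/2\le g\log\Delta\le\big(1-\eta+3\theta\eta+O(\xi)\big)N$$
suffices. Each instruction involves only the buffer and one chunk, so $\alpha\log\Delta=O(\xi N)$.

The input and output are spread evenly over all registers, with unused bits required to be zero. They are gathered and scattered by a constant number of further instructions. We can therefore take $\Delta_0=2^{\lceil\eta N/g\rceil}\le\Delta^{1/(3\lambda)}$.

*Running time.* Lemma 18 yields instances with $n=2^{O(\xi N)}$ and $2.1^k\le2^{\rho\eta N+o(N)}$. Solving all of them with the assumed algorithm takes $2^{\gamma N}(N+M)^{O(q)}$ time, where
$$\begin{aligned}\gamma&\le\mathrm H(3\theta)\eta+(1+\delta)(1-\eta+3\theta\eta)+\rho\eta+O(\xi)+o(1)\\&\le1+\delta-\eta(1-\rho)/2+O(\xi)+o(1)\\&=1-3\delta+O(\xi)+o(1).\end{aligned}$$
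For a sufficiently large constant $q$ and large $N$, we get $2^\gamma\le2^{1-2\delta}\le2-\delta$. ∎
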